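\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Biplanar Crossing Number\\ of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Biplanar Crossing Number of Complete Graphs}
\institute{}
\maketitle

\begin{abstract}
The $k$-planar crossing number of a graph is the smallest total number of crossings that can be achieved when its edges are distributed over $k$ planes. For $k=2$ it is called the biplanar crossing number.
In 1971, Owens drew $K_n$ on two planes with $(7/64+o(1))\binom n4$ crossings, and it has been open whether this is asymptotically optimal.
First, we show that it is not: fewer than $0.10592\binom n4$ crossings suffice for every $n\ge4$.
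The drawings are obtained by duplicating the vertices of a weighted self-complementary graph drawn on a cylinder.
Second, we use the same duplication process to prove that the $k$-planar crossing number of $K_n$ is $(\kappa+o(1))\,n^4/(8k^2)$ whenever $k\to\infty$ and $k=o(n)$, where $\kappa$ is the midrange crossing constant.
\end{abstract}

\section{Introduction}

A graph that needs many crossings in one plane may need far fewer if its edges can be spread over several planes, as the wires of a circuit are spread over layers.
Let $\crn(G)$ denote the crossing number of a graph $G$.
The \emph{$k$-planar crossing number} $\crn_k(G)$ is the least value of $\crn(G_1)+\dots+\crn(G_k)$ for a partition of the edges of $G$ into graphs $G_1,\dots,G_k$.
The case $k=2$, the \emph{biplanar crossing number}, goes back to Owens~\cite{owens}, and general $k$ to Shahrokhi et al.~\cite{sssv}.
This paper is about the complete graph $K_n$.

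For one plane, the drawings of Hill~\cite{hh} have $(3/8+o(1))\binom n4$ crossings, and a proof that they are optimal has recently been announced~\cite{openai}.
For two planes, Owens~\cite{owens} proved
\begin{equation}\label{eq:owens}
\crn_2(K_n)\le \frac{7}{1536}\,n^4+O(n^3)=0.109375\binom n4+O(n^3),
\end{equation}
which is $7/24$ of Hill's value.
The survey of Czabarka et al.~\cite{cssv1} describes the drawing of Owens as conjecturally optimal.
It also suggests $7/24$ as a possible bound on $\crn_2(G)/\crn(G)$ for all graphs, where the known bound is $3/8$~\cite{cssv2}.
Durocher, Gethner, and Mondal~\cite{dgm} reduced the lower order terms in~\eqref{eq:owens}.
To our knowledge, the leading coefficient has not been improved since 1971.
In the other direction, Shavali and Zarrabi-Zadeh~\cite{sz} showed that $\crn_2(K_n)\ge n^4/694$ for large~$n$.

We show that the bound of Owens is not asymptotically tight. For every $n\ge4$,
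\[
\crn_2(K_n)\le\frac{111063}{2^{20}}\binom n4<0.10592\binom n4<\frac{n^4}{226}.
\]
The exact leading coefficient remains open.

Our method comes from the work of Aichholzer et al.~\cite{source} on the rectilinear 2-colored crossing number, where the edges are straight and both planes use the same vertex positions.
Extending a construction for uncolored drawings~\cite{dup1,dup2}, they start from a fixed colored drawing, replace each vertex by copies along a line that splits its edges evenly, and choose colors for the edges between the copies.
The asymptotic number of crossings can then be read off from the starting drawing and from the numbers of edges of each color on the two sides of these lines.
Their constant $0.11798\ldots$, later lowered slightly in~\cite{hkv}, is larger than the one in~\eqref{eq:owens}.
We gain from two freedoms: each plane gets its own curve along which the copies are placed, and different vertices get very different numbers of copies.
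Replacing vertices by clusters in topological drawings is a known device; see for example~\cite{pst}.

The same process also applies when there are many planes.
Here the order of magnitude $n^4/k^2$ is known~\cite{sssv}.
The best upper bound that we are aware of for large $k$ is $(1+o(1))\,n^4/(64k^2)$, which follows from the block design constructions in~\cite{asplund,sssv}.
We prove that
\[
\crn_k(K_n)=(\kappa+o(1))\,\frac{n^4}{8k^2}\qquad\text{if $k\to\infty$ and $k=o(n)$}.
\]
Here $\kappa$ is the \emph{midrange crossing constant} of Pach, Spencer, and T\'oth~\cite{pst}, that is, the asymptotically best constant in the crossing lemma.
Its value is unknown, but Lepsveridze and Sol\'e-Pi~\cite{lsp} showed that $\kappa<8/(9\pi^2)<0.0901$, whereas the previous upper bound corresponds to $1/8$ in place of $\kappa$.

A \emph{$k$-layer drawing} of $K_m$ is a partition of its edges into $k$ graphs on the full vertex set, together with a drawing of each of them in its own plane or sphere, called a \emph{layer}.
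We require that adjacent edges do not cross and that two edges cross at most once, as is the case in every optimal drawing.
Averaging over the subgraphs $K_{n-1}$ shows that $\crn_k(K_n)/\binom n4$ is non-decreasing in $n$.
We call its limit $\beta_k$ the \emph{$k$-planar crossing constant}.
\medskip

\textbf{Outline.}
In Section~\ref{sec:two} we describe the duplication process for weighted $k$-layer drawings and apply it to a drawing on two layers, which gives the upper bound on $\crn_2(K_n)$.
The crossings of this drawing are counted in Appendix~\ref{app:count}.
In Section~\ref{sec:many} we obtain matching lower and upper bounds for many layers.
Section~\ref{sec:open} lists some open problems.

\section{Upper Bounds on $\crn_2(K_n)$}\label{sec:two}

The input of the duplication process is a \emph{seed}, which consists of
\begin{enumerate}[(i)]
\item a $k$-layer drawing of some complete graph $K_m$;
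\item a weight $w_v>0$ for each vertex $v$; and
\item for each vertex $v$ and each layer, a partition of the edges at $v$ in this layer into two \emph{sides}. Each side is a possibly empty set of edges that are consecutive in the cyclic order around $v$.
\end{enumerate}
The \emph{weight} of a side of $v$ is the sum of $w_u$ over its edges $vu$.
We denote the weights of the $2k$ sides of $v$ by $s_{v,1},\dots,s_{v,2k}$.
The weight of a crossing between edges $ab$ and $cd$ is $w_aw_bw_cw_d$.

\begin{theorem}\label{thm:dup}
Consider a seed with $k$ layers whose vertices have total weight $W$ and whose crossings have total weight $X$. Let
\[
F=X+\sum_v\Bigg(\frac{w_v^2}{4}\sum_{j=1}^{2k}s_{v,j}^2+\frac{w_v^3}{6}\min_j s_{v,j}+\frac{w_v^4}{24}\Bigg)-\frac14\sum_{\{u,v\}}w_u^2w_v^2,
\]
where the last sum is over the unordered pairs of distinct vertices. Then, for every $n\ge4$,
\[
\crn_k(K_n)\le\frac{24F}{W^4}\binom n4 .
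\]
\end{theorem}

\begin{proof}
Since $F$ is homogeneous of degree four in the weights, we may assume that $W=1$.
Assign the vertices of $K_n$ independently to classes $V_v$, choosing $V_v$ with probability $w_v$.
Then order each class uniformly at random, independently of the others.
The edges between $V_u$ and $V_v$ form the \emph{bundle} of $uv$, and the edges inside a class are \emph{twin edges}.

In each layer, take a small disk around every vertex $v$ of the seed.
Cut it by an arc through $v$ into two \emph{half-disks}, so that the two sides of $v$ leave through different half-disks.
Place the vertices of $V_v$ along this arc in their order.
The bundle of $uv$ is drawn in the layer of $uv$.
Outside the disks, its edges run parallel to each other in a thin ribbon along $uv$.
The twin edges of $V_v$ are all drawn in one half-disk, which belongs to a side of $v$ of minimum weight.
Inside a half-disk, every curve joins two boundary points.
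We identify the half-disk with a round disk and draw the curves as chords, so two of them cross if and only if their ends alternate along the boundary.

It remains to order the edges across each ribbon.
For an edge $uv$ of the seed, fix one of its ends, say $u$.
Sort the edges of the bundle by their ends in $V_u$, so that no two of them cross in the disk of $u$.
Sort those with a common end in $V_u$ so that they do not cross in the disk of $v$.
After a small perturbation that removes multiple crossing points, this is a $k$-layer drawing of $K_n$.
In particular, each crossing involves four distinct vertices.

Let $N=n(n-1)(n-2)(n-3)$.
The expected number of ordered quadruples of distinct vertices in $V_a\times V_b\times V_c\times V_d$ is $Nw_aw_bw_cw_d$, whether or not $a,b,c,d$ are distinct.
There are five types of crossings.
\begin{description}
\item[Type I: two ribbons cross.]
Every edge in one ribbon crosses every edge in the other. The expected number of these crossings is $NX$.

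\item[Type II: two bundles share a half-disk.]
Let $vu$ and $vu'$ be distinct edges on the same side of $v$.
An edge from each of their bundles, with distinct ends in $V_v$, cross for exactly one of the two orders of these ends.
This gives $Nw_v^2w_uw_{u'}/2$ crossings in expectation.
The sum over all such pairs $\{u,u'\}$ is
\[
N\,\frac{w_v^2}{4}\Bigg(\sum_{j}s_{v,j}^2-\sum_{u\ne v}w_u^2\Bigg).
\]

\item[Type III: two edges of one bundle.]
The bundle of $uv$ has $Nw_u^2w_v^2/2$ unordered pairs of non-adjacent edges in expectation.
Given the order of $V_u$, such a pair crosses for exactly one of the two orders of its ends in $V_v$.
This gives $Nw_u^2w_v^2/4$ crossings.

\item[Type IV: a twin edge and a bundle edge.]
A twin edge $pq$ of $V_v$ crosses a bundle edge that starts at $r\in V_v\setminus\{p,q\}$ in the same half-disk if and only if $r$ lies between $p$ and $q$.
This has probability $1/3$, which gives $Nw_v^3\min_js_{v,j}/6$ crossings.

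\item[Type V: two twin edges.]
Any four vertices of $V_v$ span exactly one such crossing, which gives $Nw_v^4/24$ crossings.
\end{description}
The term $w_u^2w_v^2/4$ is subtracted twice in Type~II and added once in Type~III.
Hence the expected number of crossings is $NF=24F\binom n4$, and some outcome has at most this many.
\end{proof}

As in~\cite{source}, it pays to make the two sides of a vertex equally heavy.
With common vertex positions this cannot always be done for both colors at once, but here the layers can be treated separately.

We now construct a seed with two layers, both of which are copies of one drawing.
Let $\T=\mathbb R/\mathbb Z$, and let $\|x\|$ be the distance from $x$ to the nearest integer.
We draw on the sphere formed by the flat cylinder $\T\times[0,1]$ and two round disks, the \emph{lids}, attached along the \emph{bottom rim} $\T\times\{0\}$ and the \emph{top rim} $\T\times\{1\}$.
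The \emph{position} of a point on a rim is its first coordinate.

Let $t$ be a multiple of $8$, and fix numbers $\xi_0,\xi_1$ such that $\xi_0$, $\xi_1$, and $\xi_0-\xi_1$ are irrational.
The graph $G_t$ has $2t$ \emph{regular vertices} $(\xi_i+j/t,\,i)$, where $i\in\{0,1\}$ and $0\le j<t$.
It also has four \emph{hubs} $(z,i)$, where $z\in\{0,\frac12\}$ and $i\in\{0,1\}$.
Its edges join
\begin{enumerate}[(E1)]
\item regular vertices at positions $p,q$ on the same rim, if $p+q\in(\frac14,\frac34)$ modulo~$1$;
\item regular vertices at positions $p,q$ on different rims, if $\|p-q\|<\frac14$;
\item a hub at $z$ and a regular vertex at $p$ on the same rim, if $\|p-z+\frac14\|>\frac18$;
\item a hub at $z$ and a regular vertex at $p$ on the other rim, if $\|p-z\|<\frac18$;
\item the two hubs at position $0$, the two hubs at position $\frac12$, and the two hubs on the bottom rim.
\end{enumerate}
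By the choice of $\xi_0$ and $\xi_1$, no pair lies on the boundary of any of these conditions.
An edge with both ends on one rim is drawn as a chord of the lid.
Every other edge is drawn as a shortest segment on the cylinder.
Such a segment moves horizontally by less than $1/4$.
Therefore adjacent edges do not cross, and two edges cross at most once.
Multiple crossing points are removed by a small perturbation.

We claim no novelty for the part of the drawing without the hubs.
Rule (E1) is one page of the two-page drawing of Bla\v zek and Koman~\cite{bk}, and (E2) is half of Hill's drawing on the cylinder~\cite{hh}.
Two copies of this part have the same leading term as~\eqref{eq:owens}; see also~\cite{dgm} for drawings with this leading term.
The improvement is due to the hubs, which change rims from one layer to the other.
Define a permutation $\sigma$ of the vertices by
\begin{align*}
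\sigma(p,0)&=(p+\tfrac14,0), & \sigma(p,1)&=(p-\tfrac14,1) &&\text{for regular vertices,}\\
\sigma(z,0)&=(z,1), & \sigma(z,1)&=(z+\tfrac12,0) &&\text{for hubs.}
\end{align*}

\begin{clm}\label{clm:self}
For any two vertices $u\neq v$, exactly one of $uv$ and $\sigma(u)\sigma(v)$ is an edge of $G_t$.
\end{clm}

\begin{proof}
For two regular vertices, $\sigma$ changes $p+q$ by $1/2$ if they are on the same rim, and it changes $p-q$ by $1/2$ otherwise.
This negates the condition in (E1) or (E2), respectively.

Consider a hub at $z$ and a regular vertex at $p$, and let $\delta=p-z\in\T$.
If they are on the same rim, then their images are on different rims and have difference $\delta+\frac14$.
The two pairs are edges if $\|\delta+\frac14\|>\frac18$ and if $\|\delta+\frac14\|<\frac18$, respectively.
If they are on different rims, then their images are on the same rim and have difference $\delta-\frac14$.
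Now the two conditions are $\|\delta\|<\frac18$ and $\|\delta\|>\frac18$.

Finally, $\sigma$ exchanges the bottom pair of hubs with the top pair.
Two hubs on different rims have equal positions if and only if their images do not.
\end{proof}

Give every regular vertex weight $1/t$ and every hub weight $w$, where $0<w\le1/2$ is fixed.

\begin{clm}\label{clm:count}
The crossings in the drawing of $G_t$ have total weight
\[
\frac{7}{192}+\frac{97}{384}\,w+\frac12\,w^2+O(1/t).
\]
\end{clm}

The proof is a computation of a few elementary integrals and is given in Appendix~\ref{app:count}.
Combining the two claims with the duplication process gives our main result.

\begin{theorem}\label{thm:main}
For every $n\ge4$ we have $\crn_2(K_n)\le\frac{111063}{2^{20}}\binom n4$. In particular, the biplanar crossing constant satisfies
\[
\beta_2\le\frac{111063}{1048576}<0.10592<\frac7{64}.
\]
\end{theorem}

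\begin{proof}
The first layer is the drawing of $G_t$.
The second layer is another copy of this drawing, in which the vertex $v$ takes the place of $\sigma(v)$.
By Claim~\ref{clm:self}, this is a $2$-layer drawing of $K_{2t+4}$.
We have $W=2+4w$.
Since $\sigma$ preserves the weights, Claim~\ref{clm:count} gives
\[
X=\frac7{96}+\frac{97}{192}\,w+w^2+O(1/t).
\]

Choose the sides of the regular vertices arbitrarily.
Each of them contributes $O(1/t^2)$ to the sum over $v$ in Theorem~\ref{thm:dup}, so together they contribute $O(1/t)$.

Around a hub at position $z$, the edges appear in the following cyclic order:
\begin{enumerate}[(a)]
\item the chords to regular vertices in $(z,z+\frac12)$, whose other ends have total weight $1/2$;
\item if the hub is on the bottom rim, the chord to the other hub, with weight $w$;
\item the chords to regular vertices in $(z+\frac12,z+1)$, with total weight $1/4$;
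\item the segments on the cylinder, with total weight $1/4+w$.
\end{enumerate}
On the bottom rim, let (a) and (b) form one side.
Then both sides have weight $(1+2w)/2$.
On the top rim, let one side consist of (a) and an initial part of (c) of weight $w/2+O(1/t)$.
Then both sides have weight $(1+w)/2+O(1/t)$.
Every hub is on the bottom rim in one layer and on the top rim in the other.
Up to $O(1/t)$, the four hubs thus contribute
\[
4\left(w^2\,\frac{(1+2w)^2+(1+w)^2}{8}+\frac{w^3(1+w)}{12}+\frac{w^4}{24}\right)=w^2+\frac{10}{3}w^3+3w^4 .
\]
The six pairs of hubs contribute $-\frac32w^4$ to the last term of $F$, and all other pairs contribute negative amounts.
Hence $F\le P(w)+O(1/t)$, where
\[
P(w)=\frac7{96}+\frac{97}{192}\,w+2w^2+\frac{10}3\,w^3+\frac32\,w^4 .
\]
We apply Theorem~\ref{thm:dup} for a fixed $n$ and let $t\to\infty$. This yields
\begin{equation}\label{eq:poly}
\crn_2(K_n)\le\frac{24P(w)}{(2+4w)^4}\binom n4 .
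\end{equation}
For $w=1/14$ we have $14^4(2+4w)^4=32^4=2^{20}$ and
\[
14^4\cdot24P(w)=67228+33271+9408+1120+36=111063,
\]
which proves the theorem.
\end{proof}

As $w\to0$, the coefficient in~\eqref{eq:poly} tends to the value $7/64$ of Owens.
To keep that value to first order in $w$, the linear coefficient of $P$ would have to be $112/192$, and it is only $97/192$.
In other words, a new vertex is cheaper as a hub than as a regular vertex.
The higher powers of $w$ account for the crossings that involve several new vertices, and they limit how many such vertices should be added.

\section{Lower and Upper Bounds on $\crn_k(K_n)$ for Large $k$}\label{sec:many}

In this section we show that, with many layers, almost all of them can have asymptotically as few crossings as the crossing lemma permits.
We use two known theorems.
Let $\kappa(n,e)$ be the smallest crossing number of a graph with $n$ vertices and $e$ edges.

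\begin{theorem}[Pach, Spencer, and T\'oth~\cite{pst}]\label{thm:pst}
There is a constant $\kappa>0$ with the following property.
For every $\eps>0$ there is $K$ such that
\[
(\kappa-\eps)\frac{e^3}{n^2}\le\kappa(n,e)\le(\kappa+\eps)\frac{e^3}{n^2}
\]
whenever $e/n\ge K$ and $n^2/e\ge K$.
\end{theorem}

\begin{theorem}[Frankl and R\"odl~\cite{fr}, Pippenger; see~\cite{as,ps}]\label{thm:nibble}
For every integer $r\ge2$ and every $\eta>0$ there are $\delta>0$ and $D_0$ such that the following holds for all $D\ge D_0$.
Suppose that in an $r$-uniform hypergraph all degrees lie between $(1-\delta)D$ and $(1+\delta)D$, and any two vertices lie in at most $\delta D$ common hyperedges.
Then some matching covers all but at most an $\eta$-fraction of the vertices.
\end{theorem}

The lower bound in the next theorem is the usual convexity argument; compare~\cite{pstt}.
The upper bound follows~\cite{asplund,sssv} in filling each layer with disjoint blocks.
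Our blocks are nearly optimal graphs for the crossing lemma instead of complete graphs, and the resulting drawing serves only as a seed.

\begin{theorem}\label{thm:many}
If $k\to\infty$ and $k=o(n)$, then $\crn_k(K_n)=(\kappa+o(1))\,n^4/(8k^2)$.
Moreover, $\beta_k\ge3\kappa/k^2$ for every $k$, and $k^2\beta_k\to3\kappa$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Fix $0<\eps<\min\{\kappa,1/2\}$, and let $K$ be as in Theorem~\ref{thm:pst}.

We begin with the lower bound.
Let $G$ have $n$ vertices and $e\ge Kn$ edges.
The disjoint union of sufficiently many copies of $G$ satisfies both conditions of Theorem~\ref{thm:pst}, and therefore $\crn(G)\ge(\kappa-\eps)e^3/n^2$.
Consequently, every graph with $n$ vertices and $e$ edges has crossing number at least $(\kappa-\eps)\max\{e-Kn,0\}^3/n^2$.
This expression is convex in $e$, so
\[
\crn_k(K_n)\ge(\kappa-\eps)\,\frac{k}{n^2}\,\max\left\{\frac1k\binom n2-Kn,\,0\right\}^3 .
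\]
For $k=o(n)$, and in particular for fixed $k$, the right-hand side is $(\kappa-\eps-o(1))\,n^4/(8k^2)$.
As $\eps$ is arbitrary, both lower bounds follow.

For the upper bound we first choose the block.
Fix an integer $a\ge\max\{K,2/\eps^2\}$ and an integer $h_0\ge Ka$.
By Theorem~\ref{thm:pst}, some graph with $h_0$ vertices and $e=ah_0$ edges has a drawing with at most $(\kappa+\eps)a^2e$ crossings.
Let $\Delta=\lceil a/\eps\rceil$, and note that $\Delta\le\eps a^2$.
As in~\cite{pst}, split every vertex of degree $d>\Delta$ into $\lceil d/\Delta\rceil$ nearby vertices, each of which keeps at most $\Delta$ consecutive edges.
This creates no crossings.
The resulting graph $H$ has $e$ edges, maximum degree at most $\Delta$, and $h$ vertices, where
\[
h\le h_0+2e/\Delta\le(1+2\eps)h_0,\qquad \crn(H)\le(\kappa+\eps)a^2e .
\]
From now on $H$ is fixed and $k\to\infty$.

Next we pack copies of $H$ into layers.
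Let $k'=\lfloor(1-\eps)k\rfloor$ and $m=\lfloor 2ek'/h\rfloor$.
Define a hypergraph whose vertices are the edges of $K_m$ and the pairs $(x,i)$, where $x\in V(K_m)$ and $1\le i\le k'$.
For every subgraph $H'$ of $K_m$ isomorphic to $H$ and every $i$, it has the hyperedge $E(H')\cup(V(H')\times\{i\})$.
This hypergraph is $(e+h)$-uniform and has $\Theta(m^2)$ vertices.

Let $M=\Theta(m^h)$ be the number of subgraphs $H'$.
By symmetry, each pair $(x,i)$ has degree $D=Mh/m$, and each edge of $K_m$ has degree $k'Me/\binom m2=(1+o(1))D$.
Any $j$ given vertices of $K_m$ lie in $O(M/m^j)$ of the subgraphs.
Two edges of $K_m$ span at least three vertices, so they lie in $O(k'M/m^3)$ common hyperedges.
Any other two vertices of the hypergraph determine the index $i$ and at least two vertices of $K_m$, or lie in no common hyperedge.
So they lie in $O(M/m^2)$ common hyperedges.
Both bounds are $O(D/m)$, and Theorem~\ref{thm:nibble} applies.
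It gives edge-disjoint copies of $H$, each assigned to one of $k'$ layers, such that the copies in a layer are vertex-disjoint.
They leave at most $\eta m^2$ edges of $K_m$ uncovered, where $\eta=\eta(k)>0$ tends to $0$.

Draw the copies in each layer optimally and far from each other.
Then delete the at most $2\sqrt\eta\,m$ vertices that are incident with more than $\sqrt\eta\,m$ uncovered edges.
This leaves $m'=(1-o(1))m$ vertices.
The uncovered edges between them can be split greedily into at most $2\sqrt\eta\,m$ matchings.
For large $k$ this number is at most $k-k'$, because $m=O(k)$.
We draw each matching without crossings in a layer of its own.

We now have a $k$-layer drawing of $K_{m'}$.
It contains parts of at most $m^2/(2e)$ copies of $H$, and hence at most $(\kappa+\eps)a^2m^2/2$ crossings.
To turn it into a seed, give every vertex weight $1$, and in each layer put all edges at a vertex on one side.
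Then $\min_js_{v,j}=0$ and $\sum_js_{v,j}^2\le\Delta\sum_js_{v,j}\le\Delta m$ for every $v$.
For large $k$ we get
\[
F\le\frac{(\kappa+\eps)a^2m^2}{2}+\frac{\Delta m^2}{4}+\frac{m}{24}\le\frac{(\kappa+2\eps)a^2m^2}{2}.
\]
Moreover, $W=m'=(1-o(1))m$ and $m\ge(1-o(1))\,2a(1-\eps)k/(1+2\eps)$.
By Theorem~\ref{thm:dup}, for every $n\geq 4$,
\[
\crn_k(K_n)\le(1+o(1))\,\frac{(\kappa+2\eps)(1+2\eps)^2}{(1-\eps)^2}\cdot\frac{3}{k^2}\binom n4,
\]
where the term $o(1)$ does not depend on $n$.
As $\eps$ is arbitrary, both upper bounds follow.
\end{proof}

With the bound on $\kappa$ from~\cite{lsp}, we obtain $\beta_k<0.2702/k^2$ for all sufficiently large $k$.
The earlier constructions give $(3/8+o(1))/k^2$.

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that the biplanar drawings of Owens are not asymptotically optimal.
We have also shown that finding the asymptotics of $\crn_k(K_n)$ for large $k$ is the same problem as finding the midrange crossing constant.
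Several questions remain.
\begin{enumerate}[(1)]
\item What is $\beta_2$?
Theorem~\ref{thm:main} and~\cite{sz} give $0.0345<\beta_2<0.10592$.
We chose the constants in (E1)--(E4) to keep the computation short, and we do not expect our seed to be optimal.
Is $\beta_2$ at least $3/32$, which is one quarter of Hill's constant?

\item What is the supremum of $\crn_2(G)/\crn(G)$ over all non-planar graphs?
It lies between $1/4$ and $3/8$~\cite{cssv2,pstt}.
By Theorem~\ref{thm:main} and the result announced in~\cite{openai}, the ratio is below $0.2825$ for large complete graphs, so these graphs do not attain $7/24$.
Is there any graph that does?

\item How fast does $k^2\beta_k$ approach $3\kappa$?
Our proof gives no explicit rate, because it relies on an unknown block $H$.
In particular, what is the smallest $k$ with $k^2\beta_k<3/8$?
\end{enumerate}

\appendix

\section{Proof of Claim~\ref{clm:count}}\label{app:count}

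We classify the crossings of $G_t$ by the number $j$ of hubs among their four endpoints.
Once the hubs and the rims of the other endpoints are fixed, the positions of the regular endpoints that give a crossing are the points of a grid of mesh $1/t$ in a finite union of polytopes in $\T^{4-j}$.
Their total weight is therefore $w^j$ times the volume of this set, up to an error of $O(1/t)$.
So we may replace the regular vertices on each rim by Lebesgue measure.
We first find the measure of the edges (E1) and (E2) that cross a given chord or segment.

Consider a chord whose endpoints have sum $\tau\in\T$ and cut off an arc $I$ of length $\ell\le1/2$.
A chord with endpoints $x$ and $\tau'-x$ crosses it if and only if exactly one of them, say $x$, lies in $I$.
The arcs $I$ and $\tau'-I$ have length $\ell$, and their centers are at distance $\|\tau-\tau'\|$.
Hence, for fixed $\tau'$, the admissible $x$ have measure $\min\{\ell,\|\tau-\tau'\|\}$.
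The edges (E1) that cross the chord thus have measure
\[
\varphi(\tau,\ell)=\int_{1/4}^{3/4}\min\{\ell,\|\tau-\tau'\|\}\,d\tau' .
\]

Now consider a segment on the cylinder with horizontal displacement $s$ from bottom to top, where $|s|\le1/4$.
The segments with displacement $s'$ that cross it have their bottom ends in an arc of length $|s-s'|$.
The edges (E2) that cross it thus have measure
\[
\psi(s)=\int_{-1/4}^{1/4}|s-s'|\,ds'=\frac1{16}+s^2 .
\]

\begin{description}
\item[No hub.]
In the coordinates $(\tau,\ell)\in\T\times[0,\frac12]$, the measure on unordered pairs of points of a rim is $d\tau\,d\ell$.
For $0\le\delta\le\frac12$ we have $\int_0^{1/2}\min\{\ell,\delta\}\,d\ell=(\delta-\delta^2)/2$.
Each lid therefore contributes
\[
\frac14\int_{1/4}^{3/4}\!\int_{1/4}^{3/4}\big(|\tau-\tau'|-|\tau-\tau'|^2\big)\,d\tau\,d\tau'=\frac14\left(\frac1{24}-\frac1{96}\right)=\frac1{128}.
\]
The cylinder contributes $\frac12\int_{-1/4}^{1/4}\psi(s)\,ds=\frac1{48}$.
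The total is $\frac2{128}+\frac1{48}=\frac7{192}$.

\item[One hub.]
Rules (E1)--(E4) are invariant under rotating by $1/2$ and under exchanging the rims, so it suffices to consider a hub at position $0$.
For $0\le y\le\frac12$, its chords to $y$ and to $-y$ are each crossed by edges (E1) of measure
\[
f(y)=\varphi(y,y)=\int_{1/4}^{3/4}\min\{y,|\tau'-y|\}\,d\tau' .
\]
The function $f$ and its integrals are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{range of }y & f(y) & \;3072\int f(y)\,dy\;\\ \hline
{}[0,\frac18] & \frac y2 & 12\\
{}[\frac18,\frac14] & \;-2y^2+y-\frac1{32}\; & 32\\
{}[\frac14,\frac38] & -y^2+\frac y2+\frac1{32} & 34\\
{}[\frac38,\frac12] & (y-\frac12)^2+\frac1{16} & 26
\end{array}
\]
By (E3), the hub is joined to $y$ in all four ranges, and to $-y$ in the first and the last.
Its chords therefore contribute $(104+38)/3072$.
Its edges (E4) contribute $\int_{-1/8}^{1/8}\psi(s)\,ds=52/3072$.
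For the four hubs together we obtain $4\cdot194/3072=\frac{97}{384}$.

\item[Two hubs.]
Suppose first that both hubs are on the same edge.
The two edges (E5) on the cylinder contribute $\psi(0)=\frac1{16}$ each, and the chord between the bottom hubs contributes $f(\frac12)=\frac1{16}$.

Suppose next that the hubs are on two different chords of a lid.
A chord from $0$ to $y$ crosses a chord from $\frac12$ to $y'$ if and only if $y$ and $y'$ lie in the same half of the rim, $(0,\frac12)$ or $(\frac12,1)$, and $y'$ is closer to $0$ than $y$ is.
In the half $(0,\frac12)$, the hub at $0$ is joined to all points, and the hub at $\frac12$ is joined to $J=(0,\frac18)\cup(\frac38,\frac12)$.
This gives $\int_J(\frac12-y')\,dy'=\frac1{16}$.
The other half gives the same by symmetry, so the two lids contribute $\frac14$ together.

Finally, suppose that the hubs are on two different segments of the cylinder.
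Edges (E4) can cross only if their hubs have the same position $z$ and lie on different rims.
If their regular ends have positions $z+s$ and $z+s'$, with $|s|,|s'|<\frac18$, then they cross if and only if $s$ and $s'$ have the same sign.
This gives $2\cdot(\frac18)^2=\frac1{32}$ for each of the two values of $z$.

The total is $\frac3{16}+\frac14+\frac1{16}=\frac12$.

\item[Three or four hubs.]
Such a crossing would involve an edge (E5) and a non-adjacent edge at another hub.
The other hubs have no edges in the bottom lid, so the chord between the bottom hubs has no such crossing.
The segment between the hubs at position $z$ has none either, because the segments at the other hubs stay within distance $\frac18$ of position $z+\frac12$.
\end{description}

Multiplying the case of $j$ hubs by $w^j$ and adding up gives $\frac7{192}+\frac{97}{384}w+\frac12w^2$, as claimed.\hfill\qed

\end{document}
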